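\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}

\title[Exact convergence rates for FKPP with nonlinear advection]{Necessary and sufficient conditions for convergence rates in FKPP models with nonlinear advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the initial data set the rate of convergence to a pulled or pushmi-pullyu traveling wave in a monostable equation with nonlinear advection. The rate is $O(1/t)$ if and only if an exponentially weighted mass of the data is doubling. We also characterize convergence itself, every slower algebraic rate, and the rate $o(1/t)$, and we compute the leading term of the error. No steepness, monotonicity, support, or convexity assumption is needed.
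\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and main question}
We study solutions of
\begin{equation}\label{main}
u_t+b(u)u_x=u_{xx}+f(u)\quad\text{in }(0,\infty)\times\R,\qquad u(0,\cdot)=u_0,
\end{equation}
where $f\in C^2([0,1])$ and $b\in C^1([0,1])$ satisfy
\[
f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad f'(0)=1,\quad f'(1)<0,\quad b(0)=0 .
\]
We assume that \eqref{main} has a decreasing traveling wave $U_*(x-2t)$ from $1$ to $0$ with the linear speed $2$, normalized by $U_*(0)=1/2$. Then
\begin{equation}\label{tail}
U_*(x)\sim\theta_*x^ke^{-x}\quad\text{as }x\to+\infty,
\end{equation}
with $\theta_*>0$ and either $k=1$ (the pulled case) or $k=0$ (the pushmi-pullyu case); see Appendix~\ref{app}. The data are measurable, and we only require
\begin{equation}\label{data}
0\le u_0\le1,\qquad \liminf_{x\to-\infty}u_0(x)>0 .
\end{equation}
The distance to the wave is
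\[
E(t)=\inf_{m\in\R}\|u(t,\cdot+m)-U_*\|_{L^\infty}.
\]

The main example is $b=\chi A'$ and $f=u-A(u)$, where $A\in C^2$, $A(0)=A'(0)=0$, $A(1)=1$, and $A(u)/u$ is increasing and convex. The wave exists for every $\chi\le1$, because the orbit leaving $U=1$ stays below the curve $-U'=U-A(U)$. By \eqref{beta}, $k=1$ if $\chi<1$ and $k=0$ if $\chi=1$. For this model with $\chi\in[0,1]$, Patterson \cite[Theorem 1.1]{Pa} proved that $E(t)\le C/t$ if $u_0$ is steeper than $U_*$ and vanishes on a right half line.

We ask for which data this bound holds, and what replaces it for the others. The answer involves only the weighted mass
\[
M(R)=1+\int_0^Rx^ke^xu_0(x)\,dx .
\]
Call $\eps:[1,\infty)\to(0,\infty)$ a \emph{gauge} if it is nonincreasing, tends to $0$, and $t^{1-\nu}\eps(t)$ is nondecreasing for some $\nu\in(0,1)$. Recall that $M$ is \emph{regularly varying} with index $\rho$ if $M(\lambda R)/M(R)\to\lambda^\rho$ as $R\to\infty$, for every $\lambda>0$.

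\begin{theorem}\label{t.main}
Let $u$ solve \eqref{main} with data satisfying \eqref{data}.
\begin{enumerate}[(i)]
\item $E(t)\to0$ if and only if $\log M(R)=o(R)$.
\item For every gauge $\eps$, $E(t)=O(\eps(t))$ if and only if $\log M\big(t\sqrt{\eps(t)}\big)=O(t\eps(t))$. In particular, for $0<\alpha<1$,
\[
E(t)=O(t^{-\alpha})\iff\log M(R)=O\big(R^{\frac{2-2\alpha}{2-\alpha}}\big).
\]
\item $E(t)=O(1/t)$ if and only if $M$ is doubling, that is, $\sup_{R\ge1}M(2R)/M(R)<\infty$.
\item $tE(t)$ has a finite limit if and only if $M$ is regularly varying with some index $\rho\in[0,\infty)$. In that case
\[
\lim_{t\to\infty}tE(t)=\frac{e_*}{2}\,|\rho-2k-1|,
\]
where $e_*>0$ depends only on $f$ and $b$. Hence $E(t)=o(1/t)$ exactly when $M$ is regularly varying with index $2k+1$.
\end{enumerate}
\end{theorem}

For the data of \cite{Pa}, $M$ is bounded, so $tE(t)\to(k+\frac12)e_*$. That bound is therefore sharp for each of those data, and it holds without steepness.

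\subsection{The effect of the initial data}
The leading term of the error can be read off the heat equation. Set
\[
H(t)=1+\int_0^\infty x^ke^xu_0(x)e^{-\frac{x^2}{4t}}dx,\qquad \sigma(t)=\frac{H'(t)}{H(t)}-\frac{k+\frac12}{t}.
\]
Let $\Psi$ be the unique bounded solution of
\begin{equation}\label{Psi}
\Psi''+\big((2-b(U_*))\Psi\big)'+f'(U_*)\Psi=-U_*',\qquad\Psi(0)=0 .
\end{equation}
It is the derivative of the wave profile with respect to the speed. The constant in Theorem~\ref{t.main} is $e_*=\min_{h}\|\Psi+hU_*'\|_{L^\infty}$. It is positive because $U_*'$ solves the homogeneous equation.

\begin{theorem}\label{t.lead}
Suppose \eqref{data} holds and $\log M(R)=o(R)$. For large $t$ there is a unique $m(t)$ with $u(t,m(t))=1/2$, and the following hold uniformly in $z\in\R$.
\begin{enumerate}[(i)]
\item If $\log M(R)=O(R^\gamma)$ for every $\gamma>0$, then
\[
u(t,m(t)+z)-U_*(z)=\sigma(t)\Psi(z)+o\big(|\sigma(t)|+t^{-1}\big),
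\]
and $m(t)=2t-(k+\frac12)\log t+\log H(t)+x_0+o(1)$ for some $x_0\in\R$.
\item If $E=O(\eps)$ for a gauge $\eps$, then there is $\tau=\tau(t,z)=(1+o(1))t$ with
\[
u(t,m(t)+z)-U_*(z)=\sigma(\tau)\Psi(z)+o(\eps(t)).
\]
\end{enumerate}
\end{theorem}

Here are three examples.
\begin{itemize}
\item If $u_0=x^pe^{-x}$ for large $x$, then $tE(t)\to\frac{e_*}2|\max\{p,-k-1\}-k|$.
\item If $u_0=e^{-x+x^\gamma}$ for large $x$, with $0<\gamma<1$, then Laplace's method gives $E(t)\sim\frac{e_*}4(2\gamma)^{\frac2{2-\gamma}}t^{-\frac{2-2\gamma}{2-\gamma}}$.
\item Let $u_0=U_*$ on $[n!,2\,n!]$ and $u_0=U_*((n+1)!)$ on $(2\,n!,(n+1)!)$ for $n\ge2$, with $u_0=U_*$ on $(-\infty,2]$. These data are monotone and lie below $U_*$, but $M$ is not doubling. Hence the rate $O(1/t)$ fails.
\end{itemize}

We do not treat pushed fronts, whose minimal speed exceeds $2$. We also do not classify the rates below $o(1/t)$, and in Theorem~\ref{t.lead}.(ii) we do not locate $\tau$ more precisely.

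\subsection{Earlier work}
For the Fisher-KPP equation and compact perturbations of a step, Graham \cite{Gr} proved the rate $O(1/t)$ and its optimality. The form of the correction had been found conditionally by Berestycki and Brunet \cite{BB}. An, Henderson, and Ryzhik \cite{AHR3} obtained $O(1/t)$ for a class of pulled and pushmi-pullyu reactions with $b=0$. They assumed steep data that vanish on a half line, and they expected both that steepness could be relaxed and that the bound is sharp. Their tool, also used in \cite{Pa}, is the shape defect function of \cite{AHR2}. For the Burgers-FKPP equation, convergence of steep data was proved in \cite{AHR1}. Faster decay for localized perturbations of the wave was obtained by Avery and Scheel \cite{AS}.

For $b=0$ and reactions of KPP type, the criterion in Theorem~\ref{t.main}.(i) and the formula for $m(t)$ in Theorem~\ref{t.lead}.(i) go back to Bramson \cite{Br}; see also Lau \cite{La} and, for a free boundary analogue, \cite{BPT}. Tails $x^pe^{-x}$ were studied by PDE methods, without a rate, in \cite{AGX}. To our knowledge, the equivalences (ii)--(iv) in Theorem~\ref{t.main} are new even for $u_t=u_{xx}+u-u^2$.

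\subsection{Key elements of the proof}
For general data the shape defect function has no sign, and we do not use it. We instead make rigorous the formal picture of Ebert and van Saarloos \cite{EvS}, in which the front adopts the profile of the wave with its instantaneous speed.

Far ahead of the front, $e^{x-2t}u$ almost solves the heat equation in the frame $x-2t$. Rough bounds on its size then control its logarithmic time derivative, as in Hamilton's gradient estimate \cite{Ha}. This derivative is essentially the excess speed of the level sets there. We carry the information back to the front by counting sign changes, as in \cite{KPP,La}, against waves of nearby speed. Such waves also appear in the barriers of Giletti \cite{Gi}. This gives a first rate for all convergent solutions. With that rate, the nonlinearity becomes a localized source in Duhamel's formula. We can then identify the speed as $2+\sigma$ and count sign changes a second time.

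\subsection{Organization of the paper}
Section~\ref{s.comp} contains the sign change argument. Section~\ref{s.rate} proves Theorem~\ref{t.main}.(i)--(ii). Section~\ref{s.fine} proves Theorem~\ref{t.lead}.(i) and Theorem~\ref{t.main}.(iii)--(iv). Section~\ref{s.slow} proves Theorem~\ref{t.lead}.(ii). The ODE estimates are proved in Appendix~\ref{app}.

\subsection{Notation}
From now on we use the coordinate $y=x-2t$, keeping the letter $u$. We set $s(t)=m(t)-2t$ and $v=e^yu$. Then
\[
u_t=u_{yy}+(2-b(u))u_y+f(u),\qquad v_t=v_{yy}+N,\quad N=e^y\big(f(u)-u-b(u)u_y\big).
\]
Let $B(u)=\int_0^ub$ and $n(u)=f(u)-u+B(u)$; both are $O(u^2)$. With $G(t,y)=(4\pi t)^{-1/2}e^{-y^2/4t}$ and $v_0=e^yu_0$,
\begin{equation}\label{duh}
v(t,y)=(G(t)*v_0)(y)+\int_0^t\cS_\tau[G(t-\tau,y-\cdot)]\,d\tau,\qquad \cS_\tau[\varphi]=\int_\R e^{y}\big(n(u)\varphi+B(u)\varphi'\big)dy,
\end{equation}
where $u=u(\tau,y)$ in $\cS_\tau$. We write $q_0=1$ and $q_j=\int_j^{j+1}v_0$ for integers $j\ge1$.

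The function $u$ solves a linear divergence form equation with the bounded coefficients $B(u)/u$ and $f(u)/u$. Hence Aronson's bounds \cite{Ar} hold on each bounded time interval:
\begin{equation}\label{aronson}
\frac1{C\sqrt t}\int e^{-\frac{C(y-y')^2}t}u_0(y')dy'\le u(t,y)\le\frac C{\sqrt t}\int e^{-\frac{(y-y')^2}{Ct}}u_0(y')dy'.
\end{equation}
In particular, $u(1,\cdot)\ge1/C$ on $(-\infty,2]$ and $v(1,\cdot)\ge q_j/C$ on $[j,j+1]$. Interior Schauder estimates give, for $t\ge1$,
\begin{equation}\label{schauder}
(|u_y|+|u_{yy}|)(t,y)\le C\sup\nolimits_{[t-1/2,t]\times[y-1,y+1]}u .
\end{equation}
Constants $C$ may change from line to line. They depend on $f$, $b$, $u_0$, and the gauge, but not on the parameters $T,K,c,\kappa,\theta$ below.

\section{Comparison with nearby traveling waves}\label{s.comp}

A function $W(y-ct)$ solves the equation when
\begin{equation}\label{ode}
W''+(2+c-b(W))W'+f(W)=0 .
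\end{equation}
We extend $f$ and $b$ to $\R$ with the same regularity. For small $|c|$ and $\kappa>0$ we use three solutions of \eqref{ode}:
\begin{itemize}
\item $U_c$, which decreases from $1$ at $-\infty$, so that $U_0=U_*$;
\item $W^\flat_c$, which has a local maximum equal to $1-\kappa$;
\item $W_c^\sharp$, which crosses $1$ with slope $-\kappa$.
\end{itemize}
Each is translated so that it first decreases through $1/2$ at $z=0$. If $W$ is one of the last two, $\hat W$ denotes its decreasing piece, from the value $1-\kappa$ or $1$ down to the first zero (if any), extended by constants.

\begin{lemma}\label{l.ode}
There is $c_0>0$ such that the following hold for $|c|\le c_0$, $0<\kappa\le c_0$, and $W\in\{W_c^\flat,W_c^\sharp\}$.
\begin{enumerate}[(a)]
\item For $z\le0$,
\[
U_c-C\kappa\le\hat W_c^\flat\le U_c\le\hat W_c^\sharp\le U_c+C\kappa,\qquad U_*(z-C|c|z)\le U_c(z)\le U_*(z+C|c|z).
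\]
Moreover, $\hat W_c^\sharp=1$ where $1-U_c\le\kappa/C$. To the left of its maximum, $W_c^\flat$ increases from a zero.
\item For $z\ge0$, $\hat W\le Ce^{-0.9z}$. For $0\le z\le(|c|+\kappa)^{-1/2}$,
\[
|W-U_*|+|W'-U_*'|\le C(|c|+\kappa)(1+z)^2U_* .
\]
\item If $c\ge\kappa$, let $\lambda\in[1-C\sqrt c,1]$ solve $\lambda+1/\lambda=2+c$. For $z\ge0$,
\[
C^{-1}e^{-\lambda z}\le W\le C(1+z)e^{-\lambda z},\qquad|W'/W+1|\le C\big(\sqrt c+(1+z)^{-1}\big).
\]
\item If $c\le-\kappa$, then $W$ has a first positive zero $z_0\le C|c|^{-1/2}$, and $-W'\ge C^{-1}|c|^{1/2}e^{-z}$ on $[0,z_0]$.
\item $\|\hat W-U_*-c\Psi\|_{L^\infty}\le o(|c|)+C\kappa$ as $c\to0$.
\end{enumerate}
In addition, $-U_*'$ is comparable to $\min\{U_*,1-U_*\}$, $e^zU_*=\theta_*z^k(1+O(1/z))$ and $U_*'/U_*=-1+O(1/z)$ as $z\to\infty$, and
\begin{equation}\label{beta}
-\int_\R e^zn(U_*)\,dz=k\theta_* .
\end{equation}
\end{lemma}

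The proof is in Appendix~\ref{app}. By (a) and (c), if $T$ is large and $1/T\le\kappa=c\le c_0$, then each translate of $\hat W_c^\sharp(y-ct)$ is a supersolution, and
\begin{equation}\label{super}
\hat W_c^\sharp(z-C\log T)\ge\min\{1,e^{-\lambda z}\}\quad\text{for all }z .
\end{equation}

We use the following classical form of Sturm's principle; compare \cite{Ma}. Let $Q=\{t_0\le t\le T,\ l(t)\le y\le r(t)\}$, with $l<r$ affine. Order its parabolic boundary by going down the left side, along the bottom, and up the right side.

\begin{lemma}\label{l.sturm}
Let $D$ be the difference of two smooth solutions on $Q$. Suppose that, on the parabolic boundary, no point with $D<0$ precedes a point with $D>0$. Then there are no $y_1<y_2$ with $D(T,y_1)<0<D(T,y_2)$.
\end{lemma}
\begin{proof}
The function $D$ solves a linear parabolic equation with bounded coefficients. By the maximum principle, each component of $\{D>0\}$ or $\{D<0\}$ in $Q$ meets the parabolic boundary. Thus $(T,y_1)$ and $(T,y_2)$ would be joined to it by disjoint paths, on which $D<0$ and $D>0$ respectively. By the Jordan curve theorem the endpoints occur in the same order, a contradiction.
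\end{proof}

Suppose $u(T,s)=1/2$. We say that $u(T)$ is \emph{steeper} than $W$ up to $Y$ if $z\big(u(T,s+z)-\hat W(z)\big)\le0$ for all $z\le Y-s$. We say that it is \emph{flatter} if the opposite inequality holds. The next result turns a bound on the speed at $y=Y$ into a bound on the shape.

\begin{proposition}\label{p.transfer}
There is $C_0$ such that the following holds for large $T$. Let
\[
T/2\le t_0<T,\quad T^{-3}\le\kappa\le T^{-2}\le|c|\le c_0,\quad\delta\ge\log T,\quad C_0(\delta+|c|^{-1/2})\le Y\le T.
\]
Let $u(T,s)=1/2$ and $s_c=s-c(T-t_0)$. Suppose that $|s|,|s_c|,|s_0|\le Y/4$ and that, at time $t_0$,
\begin{equation}\label{hyp}
\begin{gathered}
u\ge1-\kappa\ \text{ for }y\le s_0-\delta,\qquad u\ge e^{-\delta-(y-s_0)_+}\ \text{ for }y\le Y,\\
u+|u_y|\le e^{\delta-(y-s_0)}\ \text{ for }s_0\le y\le Y.
\end{gathered}
\end{equation}
\begin{enumerate}[(i)]
\item If $c>0$, $s_c\le s_0-C_0(\delta+\sqrt c\,Y)$, and $\partial_t\log v(t,Y)\le c-C_0c^{3/2}$ on $[t_0,T]$, then $u(T)$ is steeper than $W_c^\flat$ up to $Y$.
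\item Suppose $s_c\ge s_0+C_0\delta$. If $c>0$, suppose also that $\partial_t\log v(t,Y)\ge c+C_0c^{3/2}$ on $[t_0,T]$. Then $u(T)$ is flatter than $W_c^\sharp$ up to $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\cW(t,y)=W(y-h-c(t-T))$. If $c>0$ and $h\le s+1$, Lemma~\ref{l.ode}.(c) gives
\begin{equation}\label{logW}
|\partial_t\log\cW(t,Y)-c|\le Cc^{3/2}\quad\text{on }[t_0,T].
\end{equation}

(i) Take $W=W_c^\flat$, $h\le s+1$, and $D=u-\cW$. Let $Q$ lie between the left zero of $\cW$ and the line $y=Y$. On the left side $D>0$. On the bottom, $\cW\le1-\kappa\le u$ for $y\le s_0-\delta$. For $s_0-\delta\le y\le Y$,
\[
\cW(t_0,y)\le\hat W(y-s_c-1)\le CYe^{C\sqrt cY-(y-s_c)}\le e^{-2\delta-(y-s_0)}\le u(t_0,y).
\]
On the right side, $u/\cW$ is nonincreasing by \eqref{logW}. Hence Lemma~\ref{l.sturm} applies.

If $h<s$, then $D(T,s)>0$, so $D(T,\cdot)\ge0$ to the left of $s$. If $h>s$, then $D(T,s)<0$, so $D(T,\cdot)\le0$ to the right of $s$. Letting $h\to s$ gives the claim to the right of the maximum of $W$. To the left of that point, $u\ge1-\kappa$, as we see by evaluating $D$ at the maximum of $\cW$ for each $h<s$.

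(ii) Take $W=W_c^\sharp$, $|h-s|\le1$, and $D=\cW-u$. The left side of $Q$ is the line where $\cW=1$, so $D\ge0$ there. It lies within $C\log T$ of the line where $\cW=1/2$. Between these lines, at time $t_0$, we have $y\ge s_0+\delta+1$, so $u<1/2\le\cW$. On the rest of the bottom, the argument $z$ of $W$ is nonnegative, and $u+|u_y|\le e^{-z+1-(C_0-1)\delta}$.

If $c>0$, take $y=Y$ as the right side. Then $D\ge0$ on the bottom by Lemma~\ref{l.ode}.(c), and $\cW/u$ is nonincreasing on the right side by \eqref{logW}. If $c<0$, take the first zero of $\cW$ as the right side; it lies to the left of $Y$. Then $D<0$ there, and $D_y<0$ on the part $z\ge0$ of the bottom by Lemma~\ref{l.ode}.(d). In both cases Lemma~\ref{l.sturm} applies, and we let $h\to s$ from either side.
\end{proof}

\section{A rate for all convergent solutions}\label{s.rate}

Given $T$ and $K$, write $\mu=\sqrt{K/T}$ and $Y=\sqrt{KT}=K/\mu$. We call $(T,K)$ \emph{admissible} if
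\begin{equation}\label{adm}
T\ge T_0,\quad K\ge\log T,\quad\mu\le\mu_0,\quad\text{and}\quad\log M(R)\le K+\mu R\ \text{ for all }R\ge0 .
\end{equation}
Here $T_0$ is large and $\mu_0$ is small; both are fixed by the proofs below. We state two propositions and deduce the first half of Theorem~\ref{t.main} from them.

\begin{proposition}\label{p.rate}
There is a constant $\Lambda$ with the following property. If $(T,K)$ is admissible, then $u(T,s)=1/2$ for exactly one $s=s(T)$, and $|s|\le CK$. With $\kappa=T^{-3}$, $u(T)$ is steeper than $W^\flat_{\Lambda\mu^2}$ and flatter than $W^\sharp_{-\Lambda\mu^2}$ up to $Y$. Moreover,
\[
u(T,s+z)\le Ce^{-0.9z}\ \text{ for }z\ge0,\qquad\|u(T,s+\cdot)-U_*\|_{L^\infty}\le CK/T .
\]
\end{proposition}

\begin{proposition}\label{p.conv}
If $E(t)\to0$, then for large $T$ and $1\le R\le T$,
\[
\log M(R)\le C\Big(\log T+\frac{R^2}T+\sum_{1\le i\le CT}E(i)\Big).
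\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}.(i)--(ii)]
If $\log M(R)=o(R)$, then for each small $\mu$ the pair $(T,\mu^2T)$ is admissible for large $T$. Hence $\limsup E\le C\mu^2$. Conversely, if $E\to0$, Proposition~\ref{p.conv} with $T=R/\theta$ gives $\log M(R)\le C\theta R+o(R)$ for each $\theta\in(0,1)$. This proves (i).

Let $\eps$ be a gauge and $R(t)=t\sqrt{\eps(t)}$, which increases continuously to infinity. Suppose $\log M(R(t))\le C_1t\eps(t)$ with $C_1\ge1$. Then $\log M(R)\le C_1T\eps(T)$ for $R\le R(T)$, and $\log M(R)\le C_1\sqrt{\eps(T)}R$ for $R\ge R(T)$. Thus $(T,C_1^2T\eps(T))$ is admissible for large $T$, and $E=O(\eps)$. For the converse, take $R=R(T)$ in Proposition~\ref{p.conv}, and note that $\log T+\sum_{i\le CT}\eps(i)\le CT\eps(T)$.
\end{proof}

We record one more consequence. If $\log M(R)=o(R)$, there is $t_1$ such that Proposition~\ref{p.rate} applies at all $t\ge t_1$. Set $s(t)=0$ for $t<t_1$. For such $t$, \eqref{aronson} gives $u\le Ct^{-1/2}e^{-0.9y}$ when $y\ge0$, and $u^2\le u^{3/2}$. Therefore, for all $t>0$,
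\begin{equation}\label{source}
e^y\big(|n(u)|+|B(u)|\big)\le C(1+t^{-3/4})\,e^{s(t)}e^{-|y-s(t)|/3}.
\end{equation}

\subsection{Upper and lower bounds}
The first lemma uses a Dirichlet subsolution, as in \cite{HNRR}.

\begin{lemma}\label{l.sub}
Let $T$ be large, $t'\ge1$, and $1\le r\le2T$.
\begin{enumerate}[(i)]
\item If $R\ge y_0+1$ and $v(t',\cdot)\ge e^{y_0}/T$ on $[R,R+1]$, then for $y\ge y_0+1$,
\[
v(t'+r,y)\ge T^{-3}\exp\Big(y_0-\frac{(|y-R|+1)^2}{4r}\Big).
\]
\item If $u(t',\cdot)\ge1/T$ on $(-\infty,s_1+2]$, then for all $y$,
\[
u(t'+r,y)\ge T^{-4}\exp\Big(-(y-s_1)_+-\frac{(y-s_1)_+^2}{4r}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonzero smooth $\zeta\ge0$, supported in $(0,1)$, with $\zeta,|\zeta'|\le1$. Let $g(r,y)$ solve the heat equation on $y>y_0$ with zero boundary value and data $T^{-1}\zeta(y-R)$. By odd reflection, $g,|g_y|\le1/T$. Hence $\underline u=e^{-C_1r/T}e^{y_0-y}g$ satisfies
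\[
|f(\underline u)-\underline u-b(\underline u)\underline u_y|\le C\underline u/T .
\]
It is therefore a subsolution if $C_1$ is large. The Dirichlet kernel is $G(r,y-y')\big(1-e^{-(y-y_0)(y'-y_0)/r}\big)$, which is at least $G(r,y-y')/(CT)$ for $y,y'\ge y_0+1$. This gives (i). For (ii), apply (i) with $y_0=\min\{s_1,y-1\}$ and $R=y_0+1$.
\end{proof}

\begin{lemma}\label{l.bounds}
If $(T,K)$ is admissible, then
\begin{alignat}{2}
u+|u_y|+|u_{yy}|&\le e^{CK-(1-2\mu)y}\quad&&\text{for }1\le t\le2T,\ y\in\R,\label{b1}\\
u&\ge e^{-CK-y_+}&&\text{for }T/8\le t\le2T,\ y\le2Y,\label{b2}\\
u&\ge1-T^{-3}&&\text{for }T/4\le t\le2T,\ y\le-C\log T.\label{b3}
\end{alignat}
\end{lemma}
\begin{proof}
By \eqref{aronson} and \eqref{adm}, $u(1/2,y)\le Ce^{K-(1-\mu)y}$. Take $\kappa=c=\mu^2/(1-\mu)$, so that $\lambda=1-\mu$. By \eqref{super}, $u\le\hat W^\sharp_c(y-CK-ct)$ for $t\ge1/2$. Now \eqref{b1} follows from Lemma~\ref{l.ode}.(c), the bound $1+y\le\mu^{-1}e^{\mu y}$, and \eqref{schauder}. Lemma~\ref{l.sub}.(ii) with $t'=1$ and $s_1=0$ gives \eqref{b2}. It also gives $u\ge T^{-4}$ for $y\le0$ and $2\le t\le2T$.

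For \eqref{b3}, let $\ell'=f(\ell)$ with $\ell(t')=T^{-4}$, where $t'=t-C_1\log T$. Choose $C_1$ so large that $\ell(t)\ge1-T^{-3}/2$. The difference $\ell-u$ solves a linear equation with bounded coefficients, and it is at most $e^y$ at time $t'$. Hence $\ell(t)-u(t,y)\le e^{y+C(t-t')}$, which gives \eqref{b3}.
\end{proof}

\subsection{The speed ahead of the front}

\begin{lemma}\label{l.speed}
Fix $\theta\in(0,1]$. Let $(T,K)$ be admissible, with $\mu$ and $1/T$ small depending on $\theta$. Then $g(t)=\log v(t,\theta Y)$ satisfies, for $t\in[T/2,T]$ and $|h|\le T/C_\theta$,
\[
|g'(t)|\le C_\theta K/T,\qquad g(t+h)\ge g(t)+hg'(t)-C_\theta Kh^2/T^2-1 .
\]
\end{lemma}
\begin{proof}
Write $Y'=\theta Y$. On $[T/4,2T]\times[Y'/2,3Y'/2]$, Lemma~\ref{l.bounds} gives
\[
e^{-CK}\le v\le e^{CK},\qquad|v_y|\le e^{CK},\qquad|N|+|N_y|\le e^{CK-Y'/4}.
\]
Let $\zeta\ge0$ be a cutoff supported in $[Y'/2,3Y'/2]$ and equal to $1$ on $[3Y'/4,5Y'/4]$. Let $r=\theta_1T$ with $\theta_1\le1/8$, and let $t'=t-2r$. For $|\tau-t|\le r$, Duhamel's formula for $\zeta v$ reads
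\[
v(\tau,Y')=\mathcal G(\tau)+\mathcal E(\tau),\qquad\mathcal G(\tau)=\int G(\tau-t',Y'-y)\,\zeta v(t',y)\,dy,
\]
where $\mathcal E$ is generated by the source $\zeta N-2\zeta'v_y-\zeta''v$. The last two terms are supported at distance at least $Y'/4$ from $Y'$. For the first, we write $\partial_y^2G*(\zeta N)=G_y*(\zeta N)_y$. This gives
\[
|\mathcal E|+|\mathcal E'|\le e^{CK}\big(e^{-Y'/4}+e^{-Y'^2/(Cr)}\big).
\]
Since $Y'=\theta K/\mu$ and $Y'^2/r=\theta^2K/\theta_1$, this is at most $T^{-2}v(\tau,Y')$ once $\theta_1$ and $\mu$ are small.

Finally, $\mathcal G$ is a positive mixture of the functions $G(\tau-t',\xi)$ with $|\xi|\le Y$. Their logarithms have first $\tau$-derivative at most $C_\theta K/T$ in modulus, and second derivative at least $-C_\theta K/T^2$. Both bounds pass to mixtures, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p.rate}}
By \eqref{b1} and \eqref{b3}, there is $s$ with $u(T,s)=1/2$, and every such $s$ satisfies $|s|\le CK$. Lemma~\ref{l.bounds} gives \eqref{hyp} with $t_0=T/2$, $s_0=0$, $\kappa=T^{-3}$, and $\delta=CK$. Lemma~\ref{l.speed} gives $|\partial_t\log v(t,Y)|\le C\mu^2$.

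For $c=\pm\Lambda\mu^2$ we have $s_c=s\mp\Lambda K/2$ and $\sqrt{|c|}\,Y=\sqrt\Lambda K$. Choose $\Lambda$ large, then $\mu_0$ small and $T_0$ large. Proposition~\ref{p.transfer}.(i) applies with the upper sign, and (ii) applies with the lower sign. The remaining claims follow from Lemma~\ref{l.ode}.(b) and (e) for $y\le Y$, and from \eqref{b1} for $y\ge Y$. \qed

\subsection{Proof of Proposition~\ref{p.conv}}
For large integers $i$, let the shift $s_i$ attain the infimum $E(i)$. The maximum principle gives $\|u(t,\cdot+s_i)-U_*\|_{L^\infty}\le CE(i)$ for $t\in[i,i+1]$. Hence $|s_{i+1}-s_i|\le C(E(i)+E(i+1))$, and $|s_i|\le C+C\sum_{l\le i}E(l)$.

Fix an integer $1\le j\le R$, and define $y_0$ by $e^{y_0}=q_j/C_1$. If $C_1$ is large, then $y_0\le j-1$ and $v(1,\cdot)\ge e^{y_0}$ on $[j,j+1]$. Suppose $y_0\ge0$. By Lemma~\ref{l.sub}.(i),
\[
u(1+T,y)\ge a:=T^{-4}e^{-CR^2/T}\quad\text{for }|y-y_0-5|\le4 .
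\]
With $\xi=y+2r-y_0-5$ and $r=t-1-T$, the function $ae^{r/2}\cos(\pi\xi/8)$ is a subsolution on $|\xi|\le4$ as long as $ae^{r/2}\le\delta_0$. Here $\delta_0$ is a small constant, and we used $\frac12+\frac{\pi^2}{64}<1$. Thus $u(1+T+r,y_0+5-2r)\ge\delta_0$ for some $r\le C(\log T+R^2/T)\le CT$.

Since $E\to0$, this forces $y_0-2r\le s_i+C$, where $i=\lfloor1+T+r\rfloor$. So $\log q_j$ obeys the claimed bound, which is also clear if $y_0<0$. We conclude using $M(R)\le C(R+1)^2\max_{j\le R}q_j$. \qed

\section{Rates close to $1/t$}\label{s.fine}

In the proof of Theorem~\ref{t.lead}.(i) we only use $\log M(R)=O(R^{1/100})$. Then $(t,t^{0.01})$ is admissible for large $t$. After increasing $t_1$, Proposition~\ref{p.rate} and Lemma~\ref{l.ode}.(b) give, for $t\ge t_1$, the bounds $|s(t)|\le Ct^{0.01}$ and
\begin{equation}\label{close}
|u(t,s(t)+z)-U_*(z)|\le Ct^{-0.99}(1+z)^2U_*(z)\quad\text{for }0\le z\le t^{0.48}.
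\end{equation}
For large $T$ we set
\[
K=T^{0.01},\qquad L=T^{0.45},\qquad\Delta=T^{0.95}.
\]
By \eqref{close}, for $(t,y)$ in the rectangle $\mathcal R=[T/2,T]\times[L/2,2L]$,
\begin{equation}\label{vs}
v(t,y)=\theta_*e^{s(t)}y^k\big(1+O(T^{-0.09})\big).
\end{equation}

The following two lemmas are proved in Section~\ref{ss.duh}.

\begin{lemma}\label{l.pos}
There is $x_0$ such that $s(t)=\log H(t)-(k+\frac12)\log t+x_0+o(1)$.
\end{lemma}

\begin{lemma}\label{l.vel}
There is $\varsigma=\sigma(T)+o(|\sigma(T)|+1/T)$, with $|\varsigma|\le CK/T$, such that
\[
\partial_t\log v(t,L)=\varsigma+O(T^{-1.03})\quad\text{for }T-\Delta\le t\le T .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.lead}.(i)]
The formula for $m(t)$ is Lemma~\ref{l.pos}. For the shape, let $t_0=T-\Delta$, $\kappa=T^{-2}$, $c_\pm=\varsigma\pm T^{-1.02}$, and $|h-s(T)|\le T^{-0.09}$. Set
\[
\cW^\flat=W^\flat_{c_+}(y-h-c_+(t-T)),\qquad\cW^\sharp=W^\sharp_{c_-}(y-h-c_-(t-T)).
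\]
We apply Lemma~\ref{l.sturm} to $u-\cW^\flat$ and to $\cW^\sharp-u$. The left sides are those in the proof of Proposition~\ref{p.transfer}, and the right side is $y=L$.

On $y=L$, Lemma~\ref{l.ode}.(b) shows that the logarithmic time derivatives of $\cW^\flat$ and $\cW^\sharp$ are $c_\pm+O(T^{-1.08})$. By Lemma~\ref{l.vel}, both $u/\cW^\flat$ and $\cW^\sharp/u$ are decreasing there.

We next check that $\cW^\flat\le u\le\cW^\sharp$ at time $t_0$. By \eqref{vs} and Lemma~\ref{l.vel}, $s(T)-s(t_0)=\varsigma\Delta+O(T^{-0.08})$. So, at time $t_0$, the two waves are centered at $s(t_0)\mp T^{-0.07}(1+o(1))$. Define $z_1$ by $1-U_*(z_1)=T^{-5/2}$; then $|z_1|\le C\log T$. For $z\in[z_1-1,2L]$,
\begin{gather*}
U_*(z+CT^{-0.09})\le u(t_0,s(t_0)+z)\le U_*(z-CT^{-0.09}),\\
\hat W^\flat_{c_+}(z)\le U_*(z-CT^{-0.09}),\qquad\hat W_{c_-}^\sharp(z)\ge U_*(z+CT^{-0.09}).
\end{gather*}
For $z\ge0$ these follow from \eqref{close} and Lemma~\ref{l.ode}.(b). For $z\le0$ they follow from Proposition~\ref{p.rate} and Lemma~\ref{l.ode}.(a), since $t_0^{-3}\le CT^{-1/2}|U_*'(z)|$. As $T^{-0.07}\gg T^{-0.09}$, the ordering holds for $y\ge s(t_0)+z_1$. Further left, $u\ge1-CT^{-5/2}\ge1-\kappa\ge\cW^\flat$, while $\hat W^\sharp_{c_-}$ has already reached $1$.

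Let $h\to s(T)$ from either side. We find that $u(T,s(T)+z)$ lies between $\hat W^\flat_{c_+}(z)$ and $\hat W_{c_-}^\sharp(z)$ for $z$ between the maximum point of $W^\flat_{c_+}$ and $L-s(T)$. To the left of this range, all three functions are within $C\kappa$ of $1$, by Lemma~\ref{l.ode}.(a) and Proposition~\ref{p.rate}. To the right, all three are $O(e^{-L/2})$. Lemma~\ref{l.ode}.(e) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}.(iii)--(iv)]
Each condition in (iii) and (iv) implies that $\log M(R)=O(R^\gamma)$ for all $\gamma>0$. For the conditions on $E$, this follows from part (ii). So Theorem~\ref{t.lead}.(i) applies. Expanding $U_*$ to first order in the shift gives
\[
tE(t)=(e_*+o(1))\Big|\frac{tH'(t)}{H(t)}-k-\frac12\Big|+o(1).
\]
Write $H(t)=\int_{[0,\infty)}e^{-x^2/4t}dM(x)$, where $dM$ has a unit atom at $0$.

If $M$ is doubling, a dyadic decomposition gives $tH'(t)\le CM(\sqrt t)\le CH(t)$. Conversely, suppose $tH'\le C_1H$ for $t\ge1$. Then $H(\lambda t)\le\lambda^{C_1}H(t)$ for $\lambda\ge1$. If $C_2$ is large and $t=R^2/C_2\ge1$, then
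\[
H(t)\le M(R)+e^{-R^2/8t}H(2t)\le M(R)+\tfrac12H(t).
\]
Hence $M(2R)\le eH(R^2)\le2eC_2^{C_1}M(R)$. This proves (iii).

By continuity, $tE(t)$ has a finite limit if and only if $tH'/H$ does. Since $\log H$ is convex in $1/t$, we have $tH'/H\to\rho/2$ if and only if $H$ is regularly varying with index $\rho/2$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} states that a nondecreasing function is regularly varying with a given nonnegative index if and only if its Laplace--Stieltjes transform, evaluated at $1/t$, is. Applying it to $r\mapsto M(\sqrt r)$ proves (iv).
\end{proof}

\subsection{Proof of Lemmas~\ref{l.pos} and~\ref{l.vel}}\label{ss.duh}
Define
\[
Z(t)=t^{k+1/2}e^{s(t)},\quad Z^*(T)=1+\sup_{[t_1,T]}Z,\quad J(t)=\cS_t[y^k],\quad a(T)=\int_{-\infty}^0y^kv_0+\int_0^TJ .
\]
The function $J$ is integrable on $(0,t_1)$ by \eqref{source}. We claim that
\begin{equation}\label{J}
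|J(t)|\le Ct^{-1.49}Z(t)\quad\text{for }t\ge t_1 .
\end{equation}
If $k=1$, this follows from \eqref{source} and $|s|\le Ct^{0.01}$. If $k=0$, Proposition~\ref{p.rate} and \eqref{close} give $|u(t,s+z)-U_*(z)|\le Ct^{-0.99}\min\{1,e^{-0.8z}\}$. Since $\int e^zn(U_*)=0$ by \eqref{beta}, we get $|J|\le Ct^{-0.99}e^s$, which is \eqref{J}.

\subsubsection*{Step 1: approximation by a solution of the heat equation}
Let
\[
\Gamma(r,y,y')=G(r,y-y')+(-1)^kG(r,y+y'),\qquad\Gamma_0(r,y)=\partial_{y'}^k\Gamma(r,y,0)=\gamma_ky^kr^{-k-1/2}e^{-y^2/4r},
\]
where $\gamma_k=2^{-k}\pi^{-1/2}$. Set $\Sigma=L^kT^{-k-1/2}$ and
\[
w(t,y)=\int_0^\infty\Gamma(t,y,y')v_0(y')dy'+a(T)\Gamma_0(t,y).
\]
We show that
\begin{equation}\label{vw}
|v-w|\le CK^3L^{-1}Z^*(T)\,\Sigma\quad\text{on }\mathcal R .
\end{equation}

Formula \eqref{duh} holds with $\Gamma$ in place of $G$ and $v(t,y)+(-1)^kv(t,-y)$ on the left. The term $v(t,-y)\le e^{-L/2}$ is negligible. The kernel $\Gamma$ has the parity of $y'^k$ in $y'$. We expand it to order $k+2$ on $|y'|\le L/4$ and use \eqref{source} on the complement. For $t_1\le\tau<t$ and $r=t-\tau$, this gives
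\[
\big|\cS_\tau[\Gamma(r,y,\cdot)]-J(\tau)\Gamma_0(r,y)\big|\le Ce^{s(\tau)}\Big(K^3r^{-\frac{k+3}2}e^{-\frac{L^2}{Cr}}+e^{-L/C}(1+r^{-1/2})\Big).
\]
Insert $e^{s(\tau)}\le Z^*\tau^{-k-1/2}$ and split the integral over $\tau$ at $t/2$. The result is at most
\[
CK^3Z^*\big(T^{-k-1}+T^{-k-1/2}L^{-k-1}\big)\le CK^3L^{-1}Z^*\Sigma .
\]
The same expansion applies to the times $\tau<t_1$ and to the data on $y'<0$, with error $O(T^{-(k+3)/2})$. This is also within \eqref{vw}.

It remains to replace $\int_0^tJ(\tau)\Gamma_0(t-\tau,y)d\tau$ by $\Gamma_0(t,y)\int_0^TJ$. For $\tau\le T/4$ we have $|\Gamma_0(t-\tau,y)-\Gamma_0(t,y)|\le C\Sigma\tau/T$. By \eqref{J}, this range costs $CKT^{-1/2}Z^*\Sigma$. For $\tau\ge T/4$ we bound the two terms separately, using
\[
|J|\le CKT^{-3/2}Z^*,\qquad\int_0^T\Gamma_0(r,y)dr\le CT^{(1-k)/2}.
\]
This range costs $CKL^{-1}Z^*\Sigma$, and \eqref{vw} follows.

We now expand $w$. By \eqref{adm}, the region $y'\ge C\sqrt{KT}$ contributes at most $e^{-K}$ to $w$, $w_t$, $H$, $H'$, and $H''$. Hence, on $[T/2,T]$,
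\begin{equation}\label{Hder}
0\le H'\le CKH/T,\qquad|H''|\le CK^2H/T^2 .
\end{equation}
For $0<y'\le C\sqrt{KT}$, we have $\Gamma=\gamma_ky^kt^{-k-1/2}y'^ke^{-y'^2/4t}\,\Theta$. Here $\Theta$ is $e^{-y^2/4t}$ times $\cosh\xi$ if $k=0$, or times $\xi^{-1}\sinh\xi$ if $k=1$, with $\xi=yy'/2t$. Thus $\Theta=1+O(T^{-0.09})$ and $\Theta_t=O(T^{-1.09})$. Set $H_T(t)=H(t)-1+a(T)$ and $\bar H=H(T)+|a(T)|$. On $\mathcal R$ we obtain
\begin{equation}\label{wexp}
\begin{aligned}
w&=\gamma_ky^kt^{-k-1/2}H_T(t)+O(T^{-0.09}\bar H\Sigma),\\
w_t&=\gamma_ky^k\partial_t\big(t^{-k-1/2}H_T(t)\big)+O(T^{-1.08}\bar H\Sigma).
\end{aligned}
\end{equation}

\subsubsection*{Step 2: the position}
Evaluating \eqref{vs}, \eqref{vw}, and \eqref{wexp} at $(T,L)$ gives
\begin{equation}\label{Z}
\theta_*\gamma_k^{-1}Z(T)=H(T)-1+a(T)+O(T^{-0.09})\big(\bar H+Z^*(T)\big).
\end{equation}
By \eqref{J}, $|a(T)-a(T_1)|\le CT_1^{-0.49}Z^*(T)$ for $t_1\le T_1\le T$. Fixing $T_1$ large, we get $Z(T)\le C_{T_1}+CH(T)+\frac12Z^*(T)$ for $T\ge T_1$. Since $H$ is nondecreasing and $H\ge1$, it follows that $Z^*\le CH$. We claim that
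\begin{equation}\label{ratio}
H_T(T)/H(T)\ \text{ has a positive limit, which is $1$ if $H$ is unbounded.}
\end{equation}
If $H$ is unbounded, then $a=o(H)$ because $T_1$ is arbitrary, and \eqref{ratio} follows.

If $H$ is bounded, then $a$ converges. By \eqref{duh},
\[
I(t):=\int_\R y^kv(t,y)dy=H(\infty)-1+a(t),
\]
so we must show that $I(\infty)>0$. By \eqref{close}, the integral over $y\ge0$ is at least $C^{-1}e^st^{0.48(2k+1)}$. If $k=1$, the integral over $y<0$ is at least $-Ce^st^{0.03}$. Hence $I\ge C^{-1}t^{-0.06}Z>0$ for large $t$. By \eqref{J}, $|I'|=|J|\le Ct^{-1.43}I$. Thus $\log I$ converges, which proves \eqref{ratio}. Lemma~\ref{l.pos} follows from \eqref{Z} and \eqref{ratio}.

\subsubsection*{Step 3: the speed}
On $\mathcal R$, the function $v-w$ solves the heat equation with source $N$, and $|N|+|N_y|\le e^{-L/8}$ by \eqref{b1}. Interior estimates at scale $L$ and \eqref{vw} give, for $t\ge T-\Delta$,
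\[
|\partial_t(v-w)(t,L)|\le CK^3L^{-3}H(T)\Sigma=CT^{-1.32}H(T)\Sigma .
\]
By \eqref{Hder} and \eqref{ratio}, for such $t$,
\[
H_T(t)=H_T(T)\big(1+O(T^{-0.04})\big),\qquad H'(t)=H'(T)+O(T^{-1.03})H(T).
\]
Together with \eqref{wexp}, this gives the estimate in Lemma~\ref{l.vel} with
\[
\varsigma=\frac{H'(T)}{H_T(T)}-\frac{k+\frac12}T .
\]
If $H$ is unbounded, then $\varsigma-\sigma(T)=o(H'/H)$ by \eqref{ratio}. If $H$ is bounded, then $TH'(T)\to0$ by dominated convergence. In both cases $\varsigma=\sigma(T)+o(|\sigma(T)|+1/T)$. \qed

\section{Slower rates}\label{s.slow}

We prove Theorem~\ref{t.lead}.(ii). By Theorem~\ref{t.main}.(ii) and its proof, after multiplying $\eps$ by a constant we may assume that $(t,t\eps(t))$ is admissible for large $t$. Let $K=T\eps(T)$. As $T\to\infty$, we have $\mu^2=\eps(T)\to0$ and $\log T=o(K)$. Also, $|s(t)|\le CK$ for $t\le2T$, and $\eps(t)$ is comparable to $\mu^2$ on $[T/2,2T]$. Below, $\theta>0$ is small and fixed, and the terms $o(\cdot)$ may depend on it.

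Define
\[
\Phi(t,y)=\sup_{j\ge0}\Big(\log q_j-\frac{(y-j)^2}{4t}\Big).
\]
Let $t\in[T/2,2T]$ and $0\le y\le Y$. Then $|\Phi|\le CK$, and by \eqref{adm} only the indices $j\le CY$ matter, both in $\Phi$ and in $H$. Consequently $|\sigma(t)|\le C\mu^2$, and
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(t,y)=\log H(t)+O(\mu y+\log T),\qquad\Phi_{tt}\ge-CK/T^2,\\
\log(G(t)*v_0)(y)\le\Phi(t,y)+C\log T .
\end{gathered}
\end{equation}

\begin{lemma}\label{l.ld}
Uniformly for $t\in[T/2,2T]$, $s(t)=\log H(t)+o(K)$ and $\log v(t,\theta Y)=\Phi(t,\theta Y)+o(K)$.
\end{lemma}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{t.lead}.(ii)]
Let $\Delta=\sqrt\theta\,T$ and $t_0=T-\Delta$. Let $\underline\sigma$ and $\bar\sigma$ be the minimum and maximum of $\sigma$ on $[T-2\Delta,T+\Delta]$. Write $g(t)=\log v(t,\theta Y)$ and $\phi(t)=\Phi(t,\theta Y)$.

Choose $h>0$ with $h/T\to0$ slowly enough. By Lemmas~\ref{l.speed} and~\ref{l.ld}, and then \eqref{Phi}, for $t\in[t_0,T]$,
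\[
g'(t)\le\frac{\phi(t+h)-\phi(t)}h+o(\mu^2)\le\frac{\phi(t+\Delta)-\phi(t)}\Delta+C\sqrt\theta\mu^2\le\bar\sigma+C\sqrt\theta\mu^2 .
\]
Backward differences give $g'(t)\ge\underline\sigma-C\sqrt\theta\mu^2$. Lemma~\ref{l.ld} also gives
\[
\underline\sigma\Delta-o(K)\le s(T)-s(t_0)\le\bar\sigma\Delta+o(K).
\]

Next, \eqref{hyp} holds with $\theta Y$ in place of $Y$, $s_0=s(t_0)$, $\kappa=T^{-2}$, and $\delta=C\theta K$. Indeed:
\begin{itemize}
\item The first inequality follows from Proposition~\ref{p.rate} and Lemma~\ref{l.ode}.(a).
\item The second follows from Lemma~\ref{l.sub}.(ii) with $t'=t_0-\theta T$ and $s_1=s(t')-2$. Here $|s_1-s_0|\le C\theta K$ by Lemma~\ref{l.ld}.
\item The third follows from Proposition~\ref{p.rate}, Lemma~\ref{l.ode}.(c), and \eqref{schauder}, since $\mu\cdot\theta Y=\theta K$.
\end{itemize}

Let $C_1$ be large and independent of $\theta$, and take $\theta\le C_1^{-2}$. Set $c_+=\bar\sigma+C_1\sqrt\theta\mu^2$, which is positive because $\sigma(t)\ge-2/t$. Choose $c_-$ with
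\[
C_1\le\frac{\underline\sigma-c_-}{\sqrt\theta\mu^2}\le C_1+2\qquad\text{and}\qquad|c_-|\ge\sqrt\theta\mu^2 .
\]
Since $\sqrt\theta\mu^2\Delta=\theta K$ and $\sqrt{c_+}\,\theta Y\le C\theta K$, Proposition~\ref{p.transfer} applies. It shows that $u(T)$ is steeper than $W^\flat_{c_+}$ and flatter than $W^\sharp_{c_-}$ up to $\theta Y$. Beyond $\theta Y$, all three functions are $O(e^{-\theta Y/2})$.

By Lemma~\ref{l.ode}.(e) and the continuity of $\sigma$, the difference $u(T,s(T)+z)-U_*(z)$ is within $C\sqrt\theta\mu^2$ of $\sigma(\tau)\Psi(z)$ for some $\tau$ with $|\tau-T|\le2\sqrt\theta\,T$. Letting $\theta\to0$ slowly as $T\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l.ld}}
We begin with the lower bounds. Apply Lemma~\ref{l.sub}.(i) with $t'=1$, $R=j\le CY$, and $e^{y_0}=q_j/C$. Since $y_0\le CK$, we get
\[
\log v(t,y)\ge\Phi(t,y)-C\log T\quad\text{for }CK\le y\le Y .
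\]
At $y=CK$, Proposition~\ref{p.rate} and Lemma~\ref{l.ode}.(c) give $\log v(t,y)\le s(t)+o(K)$. Hence $s(t)\ge\log H(t)-o(K)$.

For the upper bounds, we claim that for $t\in[T/2,2T]$ and $1\le t'\le t$,
\begin{equation}\label{up}
\log v(t',\theta Y)\le\max\Big\{\Phi(t,\theta Y),\ \sup_{0<\tau<t}\Big(s(\tau)-\frac{\theta^2Y^2}{4(t-\tau)}\Big)\Big\}+o(K).
\end{equation}
We use \eqref{duh} and \eqref{source}. The first term in \eqref{duh} is bounded by \eqref{Phi} and $G(t')\le\sqrt{t/t'}\,G(t)$. The source in the region $|y|\ge\sqrt\mu\,Y=K/\sqrt\mu$ contributes at most $\exp(CK-K/(C\sqrt\mu))$, which is negligible. The rest of the source is at distance $(1-o(1))\theta Y$ from $\theta Y$. It gives the supremum in \eqref{up}, with a factor $1-o(1)$ on the quotient. That factor costs only $o(K)$, because the terms whose quotient exceeds $CK$ lie below $\Phi(t,\theta Y)$. This proves \eqref{up}.

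Let $\bar s=\sup_{\tau\le T}s(\tau)$. By \eqref{aronson} and $q_j\le e^{\Phi(T,0)+j^2/4T}$, we have $\log v(1,y)\le\Phi(T,0)+\theta^2K+C$ for $y\le\theta Y$. Together with \eqref{up}, this shows that $\log v\le h$ on the parabolic boundary of $[1,T]\times(-\infty,\theta Y]$, where
\[
h=\max\big\{\Phi(T,0)+C\theta K,\ \bar s-\theta^2K/4\big\}+o(K).
\]
Comparison with the supersolution in \eqref{super}, for $c=1/T$, gives $\bar s\le h+C\log T$. The second entry of the maximum is incompatible with this for large $T$. Hence $\bar s\le\Phi(T,0)+C\theta K+o(K)$.

Since $\theta$ is arbitrary, $s(T)\le\Phi(T,0)+o(T\eps(T))$. This holds at all large times, so $s(\tau)\le\Phi(\tau,0)+o(K)$ for all $\tau\le2T$. This is the upper bound on $s$. Finally,
\[
\frac{j^2}\tau+\frac{y^2}{t-\tau}\ge\frac{(y-j)^2}t\qquad\text{implies}\qquad\Phi(\tau,0)-\frac{y^2}{4(t-\tau)}\le\Phi(t,y).
\]
So \eqref{up} gives the upper bound on $v$. \qed

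\appendix
\section{The waves of nearby speed: proof of Lemma~\ref{l.ode}}\label{app}

\subsubsection*{Behind the front}
Every critical point of a solution of \eqref{ode} with value in $(0,1)$ is a strict local maximum. So each of our three solutions, once decreasing, keeps decreasing while it is positive. Likewise, $W_c^\flat$ is increasing to the left of its maximum while it is positive. It must reach $0$ there, since otherwise it would tend to the origin as $z\to-\infty$, and the origin is a sink.

On a decreasing piece, regard $P=-W'$ as a function of $W$. It solves $P'=2+c-b-f/P$. Two such functions, with parameters $c_1$ and $c_2$, satisfy
\begin{equation}\label{Pdiff}
(P_1-P_2)'=c_1-c_2+\frac f{P_1P_2}(P_1-P_2).
\end{equation}
Denote those of $U_c$, $W^\flat_c$, and $W_c^\sharp$ by $\eta_c$, $P^\flat$, and $P^\sharp$. Since $(1,0)$ is a saddle, $\eta_0(u)$ is comparable to $1-u$ on $[1/2,1]$. Integrating \eqref{Pdiff} toward smaller $u$ gives, for $u\ge1/2$,
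\[
|\eta_c-\eta_0|\le|c|(1-u),\qquad0\le\eta_c-P^\flat\le C\kappa,\qquad0\le P^\sharp-\eta_c\le\kappa .
\]
The level $u$ is reached at $z=-\int_{1/2}^udu'/P$. This gives the orderings in (a) and the comparison of $U_c$ with $U_*$.

For $1-u\ge C\kappa$, the positions of the level $u$ for $W$ and $U_c$ differ by at most $C\kappa/(1-u)$. Hence $|\hat W-U_c|\le C\kappa$ for $z\le0$. Finally, $(P^\sharp)'\le C$ and $P^\sharp\ge\eta_c$, so $P^\sharp\ge\kappa/C$ on $[1/2,1]$. Thus $W^\sharp_c$ crosses the range $1-u\le C\kappa$ within a bounded distance. This completes (a).

\subsubsection*{Ahead of the front}
Let $\iota=|c|+\kappa$. At $z=0$, the Cauchy data of $W$ and $U_*$ differ by $O(\iota)$. The eigenvalues at the origin are close to $-1$. Hence, for $z\ge0$,
\begin{equation}\label{sink}
|W|+|W'|\le Ce^{-0.9z},\qquad|W-U_*|+|W'-U_*'|\le C\iota e^{-0.9z}.
\end{equation}
The function $V=e^{(1+c/2)z}W$ solves $V''-\omega^2V=F$, where
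\[
\omega^2=c+c^2/4,\qquad F=e^{(1+c/2)z}\big(b(W)W'+W-f(W)\big).
\]
We mark the corresponding quantities for $U_*$ with a star. By \eqref{sink}, $|F|\le Ce^{-0.7z}$ and $|F-F_*|\le C\iota e^{-0.7z}$. Therefore
\begin{equation}\label{V}
V=\alpha\cosh\omega z+\beta\,\frac{\sinh\omega z}\omega+\varrho(z),\qquad\varrho(z)=\int_z^\infty\frac{\sinh\omega(\xi-z)}\omega F(\xi)d\xi,
\end{equation}
with $|\varrho|+|\varrho'|\le Ce^{-z/2}$ and
\[
|\alpha-\alpha_*|+|\beta-\beta_*|+e^{z/2}\big(|\varrho-\varrho_*|+|\varrho'-\varrho_*'|\big)\le C\iota .
\]

In particular, $e^zU_*=\alpha_*+\beta_*z+\varrho_*$. A nonzero solution cannot decay like $e^{-3z/2}$ together with its derivative, since $-1$ is the only eigenvalue. So either $\beta_*>0$, or $\beta_*=0<\alpha_*$. This proves \eqref{tail} and the stated asymptotics, with $\beta_*=k\theta_*$. Integrating $V_*''=F_*$ over $\R$ gives \eqref{beta}. Part (b) follows from \eqref{sink} and a Taylor expansion of \eqref{V} in $\omega^2z^2$.

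Suppose $c\ge\kappa$. Then $\omega$ is comparable to $\sqrt c$, $\lambda=1+c/2-\omega$, and $\iota/\omega$ is small. For $z$ larger than a fixed constant, \eqref{V} shows that $V$ is comparable to $\min\{z,1/\omega\}^k\cosh\omega z$, and that $|V'/V|\le C(\omega+1/z)$. Bounded $z$ are covered by (b). This proves (c).

Suppose $c\le-\kappa$. Then $\omega=i\omega'$, with $\omega'$ comparable to $\sqrt{|c|}$. The function $V_0=V-\varrho$ is a sinusoid with
\[
V_0'^2+\omega'^2V_0^2=\beta^2+\omega'^2\alpha^2\ge\omega'^2/C .
\]
Hence $W$ has a first zero $z_0\le C/\omega'$. Moreover, $|V|+|V'|\ge\omega'/C$ for $z\ge C\log(1/\omega')$, and (b) gives the same for smaller $z$. On $[0,z_0)$, the ratio $p=-W'/W$ solves $p'=p^2-(2+c-b)p+f(W)/W$. The right side is positive when $p$ is small, so $p\ge1/C$. Thus $-W'\ge C^{-1}(|W|+|W'|)$, which proves (d).

\subsubsection*{The derivative in the speed}
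Solving \eqref{Pdiff} gives
\[
\eta_c(\tfrac12)-\eta_0(\tfrac12)=-c\int_{1/2}^1\exp\Big(-\int_{1/2}^u\frac f{\eta_0\eta_c}\Big)du .
\]
So $U_c$ is differentiable in $c$ at $c=0$, locally uniformly in $z$. By (a) and the argument for \eqref{sink}, $|U_c-U_*|\le C|c|e^{-|z|/C}$. Hence the derivative $\Psi$ is bounded, and the difference quotients converge uniformly. Differentiating \eqref{ode} gives \eqref{Psi}. The bounded solution is unique, because the bounded solutions of the homogeneous equation are multiples of $U_*'$.

Finally, $|\hat W-U_c|\le C\kappa$ for $z\le0$, and $|W-U_c|\le C\kappa$ for $z\ge0$ as in \eqref{sink}. By (b), any positive zero of $W$ exceeds $\iota^{-1/2}/C$. So $|\hat W-W|\le C\iota^2$ for $z\ge0$, by \eqref{sink}. This proves (e). \qed

\end{document}
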